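\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Multiplicative functions with logarithmic partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman, Mangerel and Ter\"av\"ainen conjectured that the only completely multiplicative functions $f\colon\mb N\to S^1$ with partial sums $O(\log x)$ are Dirichlet characters of prime power conductor, modified at that prime. They proved an analogue over $\mb F_q[t]$. Over the integers, earlier results concern functions that differ from a character at finitely many primes.

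We prove the conjecture for all pretentious functions, once twists by $n^{it}$ are allowed, as they must be. The main step shows that if a pretentious function differs from its twisted character at infinitely many primes, then for no $\e>0$ is the variance of its partial sums $O((\log x)^2(\log\log x)^{1-\e})$.

We also prove a variance form of the conjecture for a larger class, which includes sign changes of a real character on any set of primes of density less than $1/8$. The general non-pretentious case remains open.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $f\colon\mb N\to S^1$ be completely multiplicative. We study its partial sums and their variance,
\[
S_f(x):=\sum_{n\le x}f(n),\qquad V_f(x):=\min_{c\in\mb C}\frac1x\int_x^{2x}|S_f(u)-c|^2\,du .
\]
Tao~\cite{TaoEDP} proved that $S_f$ is unbounded in his solution of the Erd\H{o}s discrepancy problem. The slowest known growth is logarithmic. It occurs for the functions of Borwein, Choi and Coons~\cite{bcc}, obtained from a character modulo a prime $p$ by giving it a unimodular value at $p$.

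Over $\mb F_q[t]$ the extremal functions are known. Klurman, Mangerel and Ter\"av\"ainen proved the logarithmic two-point Elliott conjecture in that setting in~\cite{kmt}. They used it in~\cite{kmt-edp} to show that short interval sums are bounded exactly for twists of modified characters of prime power conductor. For the integers, they made the following conjecture.

\begin{conj}[Extremality of modified characters~\cite{kmt-edp}]\label{conj}
We have $S_f(x)\ll\log x$ if and only if there are a prime $p$ and a non-principal character modulo a power of $p$ that agrees with $f$ at every other prime.
\end{conj}

As in~\cite{TaoEDP} and~\cite{kmt-edp}, the problem divides into two cases according to the size of the pretentious distance
\[
\mb D(f,g;x)^2:=\sum_{p\le x}\frac{1-\Re(f(p)\bar{g(p)})}{p}.
\]
Let $\chi$ be a primitive Dirichlet character and $t\in\mb R$. We say that $f$ \emph{pretends to be} $\chi(n)n^{it}$ if $\mb D(f,\chi(n)n^{it};x)$ is bounded, and we put
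\[
\mc E:=\{p\colon f(p)\neq\chi(p)p^{it}\}.
\]
This set contains the primes dividing the conductor of $\chi$. For a pretentious function it may contain every prime. Our first result settles the pretentious case.

\begin{thm}[The extremality conjecture for pretentious functions]\label{thm_main}
Let $f\colon\mb N\to S^1$ be completely multiplicative and pretend to be $\chi(n)n^{it}$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $S_f(x)\ll\log x$.
\item $V_f(x)=o((\log x)^2)$.
\item The conductor of $\chi$ is $p^j$ for some prime $p$ and $j\ge1$, and $\mc E=\{p\}$.
\end{enumerate}
When they hold, $V_f(x)\asymp\log x$ for large $x$.
\end{thm}

\textbf{Remarks.}
\begin{itemize}
\item Every real $t$ is allowed in (iii). For $t\ne0$ the function takes infinitely many values at primes, so Conjecture~\ref{conj} has to be read up to such twists. This matches the function field theorem.

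\item For finite $\mc E$, Klurman, Mangerel, Pohoata and Ter\"av\"ainen~\cite{kmpt} proved $S_f(x)=\Omega(\log x)$. Aymone~\cite{aym} and Aymone, Chaves and Ramos~\cite{acr} obtained further $\Omega$-results for certain finite modifications. When $\mc E$ is infinite, the rotation trick of~\cite{kmpt} shows that $S_f$ is unbounded, but it gives no rate.
\end{itemize}

The main step is the following rigidity theorem, which leaves no room for an infinite set $\mc E$, however sparse.

\begin{thm}[Small variance forces finitely many modifications]\label{thm_gap}
Let $f\colon\mb N\to S^1$ be completely multiplicative and pretend to be $\chi(n)n^{it}$. Suppose that for some $\e\in(0,1)$ and all large $x$,
\begin{equation}\label{eq_gap}
V_f(x)\ll(\log x)^2(\log\log x)^{1-\e}.
\end{equation}
Then $\chi$ is non-principal and $|\mc E|\le2$.
\end{thm}

The method also reaches functions whose distance to a character is a positive fraction of the typical distance.

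\begin{thm}[Extremality of the variance]\label{thm_weak}
Let $f\colon\mb N\to S^1$ be completely multiplicative, let $0\le\delta<1/4$, and suppose that
\begin{equation}\label{eq_delta}
\mb D(f,\chi(n)n^{it};x)^2\le\delta\log\log x+O(1).
\end{equation}
If $V_f(x)\ll(\log x)^A$ for some $A<2-4\delta$, then condition (iii) of Theorem~\ref{thm_main} holds.
\end{thm}

\begin{cor}[Sign changes of a real character]\label{cor_real}
Let $\chi$ be a real primitive character, and let $f\colon\mb N\to\{-1,1\}$ be completely multiplicative. Suppose that $\mc E=\{p\colon f(p)\ne\chi(p)\}$ has at least two elements.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_{p\in\mc E}1/p<\infty$, then $\limsup_{x\to\infty}|S_f(x)|/\log x=\infty$.
\item If $\mc E$ has upper density less than $1/8$ in the primes, then $\limsup_{x\to\infty}V_f(x)/\log x=\infty$.
\end{enumerate}
\end{cor}

\textbf{Remarks.}
\begin{itemize}
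\item These results fall short of the full Conjecture~\ref{conj}. We prove nothing about functions that violate~\eqref{eq_delta} for every $\chi$, $t$ and $\delta<1/4$. For non-pretentious functions that satisfy it, we obtain only the variance statement.

\item The usual route to lower bounds for $V_f$ goes through two-point correlations~\cite{TaoEDP},~\cite{HR}. A saving of $(\log x)^{-a}$ in these determines the variance of sums of length up to about $(\log x)^a$, so Theorem~\ref{thm_gap} would call for a saving beyond $(\log x)^{-2}$. For the Liouville and M\"obius functions, Pilatte~\cite{pil} and OpenAI~\cite{oai} obtained a small $a>0$, with logarithmic and ordinary averages respectively, and Lichtman~\cite{lic} obtained every $a<1$. We use no correlation estimates.
\end{itemize}

\subsection{Proof ideas}
Take $t=0$ and write $\eta_p=f(p)-\chi(p)$. A modification at a prime $\ell$ gives $f$ a Fourier coefficient of size about $|\eta_\ell|/\ell$ at the points $a/(q\ell)$, where $q$ is the conductor of $\chi$. If the partial sums are small, the coefficients near $0$ must be small. Bounding a variance from below by coefficients at rational points is a classical device; see~\cite{HS}.

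The difficulty is that, at scale $x$, the values of $f$ at primes close to $x$ can cancel these coefficients. This is the source of the term $x/\log x$ in the estimate of Montgomery and Vaughan~\cite{MV}. We show that such cancellation has a price. Roughly, if $V_f(x)\ll(\log x)^2$ and the primes of size $(\log x)^{O(1)}$ carry mass $b$ in the series $\sum_p|\eta_p|^2/p$, then the primes with $\log p\asymp\log x$ must carry mass about $b^2$.

The same small primes impose this price at many scales $x$, while the total mass is finite. This forces the tail of the series to decay like a power of the logarithm. A second application of the same inequality turns that into power decay. We can then compare $S_f$ with an explicit periodic function whose period is a power of $x$, and this function has large values as soon as $|\mc E|\ge2$.

\subsection{Structure of the Paper}
Section~\ref{sec_not} fixes notation. Section~\ref{sec_p1} contains estimates for Euler products and character sums, and Section~\ref{sec_p2} applies them to Fourier coefficients. In Section~\ref{sec_decay} we prove the inequality between small and large primes and deduce power decay. Section~\ref{sec_per} treats the periodic model. The theorems are deduced in Section~\ref{sec_final}.

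\section{Notation}\label{sec_not}

The letters $p$ and $\ell$ denote primes, $e(u):=e^{2\pi iu}$, and $\tau(\xi)$ is the Gauss sum of a character $\xi$. For a completely multiplicative $F$ with $|F|\le1$, we write $L(s,F):=\sum_nF(n)n^{-s}$. By Mertens' estimates,
\begin{equation}\label{eq_euler}
|L(1+1/Y,F)|\asymp\exp\Big(\Re\sum_{p\le e^Y}\frac{F(p)}p\Big)\qquad(Y\ge1).
\end{equation}

From now on $q$ is the conductor of $\chi$, and
\[
g(n):=f(n)n^{-it},\qquad\eta_p:=g(p)-\chi(p).
\]
Thus $\mc E=\{p\colon\eta_p\ne0\}$, and
\[
\sum_{p\le x}\frac{|\eta_p|^2}p=2\,\mb D(g,\chi;x)^2+O(1).
\]
We measure the modifications at small and large primes by
\[
b(R):=\sum_{R<\ell\le R^2}\frac{|\eta_\ell|^2}{\ell},\qquad
\beta(Y):=\sum_p\frac{|\eta_p|^2}{p^{1+1/(2Y)}}\cdot\frac{\log p}{Y}.
\]
Both are $O(1)$.

\emph{Throughout Sections~\ref{sec_p1} to~\ref{sec_per} we assume that~\eqref{eq_delta} holds with some $0\le\delta\le1/4$, and that}
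\begin{equation}\label{eq_V}
V_f(x)\ll\mc V(\log x)\quad(x\ge2),\qquad\mc V(Y):=Y^A(\log(Y+2))^{A'},
\end{equation}
\emph{for some $0\le A\le2$ and $0\le A'\le1$.} Implied constants may depend on $f,\chi,t$ and these exponents.

The parameter $R$ is large, and $Y$ satisfies $R^{1/8}\le Y\le R^{1/4}$. We put
\[
k:=100,\qquad\sigma:=1+\frac1Y,\qquad z:=\exp(Y^{1/2}),\qquad
w(u):=\frac{(\log u)^k}{k!\,Y^{k+1}}\,u^{-\sigma}\quad(u\ge1),
\]
and $w(u):=0$ for $u<1$. Then
\begin{equation}\label{eq_w}
\int w(u)\,du=1,\qquad\int\Big(|w'(u)|+\frac{w(u)}u\Big)du\ll Y^{-k-1}\le R^{-12}.
\end{equation}
Finally, we set
\[
c(\alpha):=\sum_ng(n)e(n\alpha)w(n),\qquad
\Gamma(Y):=\frac{\tau(\chi)}{\phi(q)}\sum_ng(n)\bar\chi(n)w(n),
\]
and
\[
P_j(F):=\sum_{p>z}\frac{F(p)}{p^\sigma}\Big(\frac{\log p}Y\Big)^j\qquad(1\le j\le k).
\]
If $|F|\le1$ then $P_j(F)\ll1$.

\section{Preliminaries I: Euler Products and Character Sums}\label{sec_p1}

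\subsection{Weighted mean values}
We first dispose of the principal character.

\begin{lem}\label{lem_q}
We have $q>1$.
\end{lem}

\begin{proof}
Since $|S_f(u)-S_f(v)|\le|u-v|+1$, the bound~\eqref{eq_V} implies that $S_f$ varies by $O(x^{1/2})$ on $[x,2x]$. Hence $S_f(x)\ll x^{1/2}$, and $L(\sigma,g)=L(\sigma+it,f)$ stays bounded as $Y\to\infty$. If $q=1$, then~\eqref{eq_euler} and~\eqref{eq_delta} give $|L(\sigma,g)|\gg Y^{3/4}$, a contradiction.
\end{proof}

The weight $w$ turns mean values into high derivatives of Dirichlet series, a device used in~\cite[Section 2.1]{IK} and~\cite{kou}.

\begin{lem}[Mean values and large primes]\label{lem_deriv}
Let $F$ be completely multiplicative with $|F|\le1$, and let $d\mid q$. Then
\[
\sum_mF(m)w(dm)\ll\frac{|L(\sigma,F)|}Y\Big(Y^{-k/2}+\sum_{j=1}^k|P_j(F)|\Big).
\]
\end{lem}

\begin{proof}
Write $d^{-s}L(s,F)=e^{U(s)}$ using the Euler product. The sum equals $(-1)^k(e^U)^{(k)}(\sigma)/(k!\,Y^{k+1})$. The primes $p\le z$, the higher prime powers and the factor $d^{-s}$ contribute $O(Y^{j/2})$ to $U^{(j)}(\sigma)$. Thus
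\[
U^{(j)}(\sigma)\ll Y^j\big(|P_j(F)|+Y^{-j/2}\big)\qquad(1\le j\le k).
\]
By Fa\`a di Bruno's formula, $(e^U)^{(k)}\ll|e^U|\max_{j\le k}|U^{(j)}|^{k/j}$. The claim follows since $|P_j(F)|^{k/j}\ll|P_j(F)|$.
\end{proof}

\begin{lem}[Size of the main term]\label{lem_gamma}
We have $\Gamma(Y)\ll1$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $f$ pretends to be $\chi(n)n^{it}$, then $|\Gamma(Y)|\gg1$ for all large $Y$.
\item In general, there is $Y\in[R^{1/8},R^{1/4}]$ with $|\Gamma(Y)|\gg Y^{-\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G(s)=L(s,g\bar\chi)$, so that $|\Gamma(Y)|\asymp Y^{-k-1}|G^{(k)}(\sigma)|$. Comparison with $\zeta$ gives $G^{(j)}(\sigma)\ll Y^{j+1}$ for $j\le k$, and hence the upper bound.

(i) Write $G=\zeta e^U$. By~\eqref{eq_euler}, $|e^{U(\sigma)}|\asymp1$. For $1\le j\le k$ and fixed $y$, the Cauchy--Schwarz inequality gives
\[
U^{(j)}(\sigma)\ll1+\sum_p\frac{|\eta_p|(\log p)^j}{p^\sigma}\ll O_y(1)+Y^j\Big(\sum_{p>y}\frac{|\eta_p|^2}p\Big)^{1/2}.
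\]
So $U^{(j)}(\sigma)=o(Y^j)$. Leibniz's rule now gives
\[
G^{(k)}(\sigma)=(1+o(1))(-1)^kk!\,Y^{k+1}e^{U(\sigma)}.
\]

(ii) Let $Y_0=R^{1/8}$ and $Y_1=Y_0^2$. By~\eqref{eq_euler} and~\eqref{eq_delta}, $|G(1+1/Y_1)|\gg Y_1^{1-\delta}$. Taylor's formula at $1+1/Y_0$ gives
\[
G(1+1/Y_1)\ll Y_0+\int_{1/Y_1}^{1/Y_0}v^{k-1}|G^{(k)}(1+v)|\,dv\ll Y_0+\int_{Y_0}^{Y_1}|\Gamma(Y)|\,dY.
\]
As $Y_0=o(Y_1^{1-\delta})$, the last integral is $\gg Y_1^{1-\delta}\gg\int_{Y_0}^{Y_1}Y^{-\delta}\,dY$.
\end{proof}

\subsection{Lemmas on character sums}
We use Bombieri's form of Bessel's inequality: for vectors $v,\varphi_1,\dots,\varphi_n$ in a Hilbert space,
\begin{equation}\label{eq_bessel}
\sum_i|\langle v,\varphi_i\rangle|^2\le\|v\|^2\max_i\sum_j|\langle\varphi_i,\varphi_j\rangle|.
\end{equation}
Let $\Psi$ be the set of non-principal characters to prime moduli $\ell\in(R,R^2]$. These are primitive, and $|\Psi|\le R^4$.

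\begin{lem}[Mean square over large primes]\label{lem_primes}
Let $\xi$ be a character whose modulus divides $q$. For $1\le j\le k$,
\[
\sum_{\psi\in\Psi}|P_j(g\xi\psi)|^2\ll\beta(Y)+R^{-2}.
\]
\end{lem}

\begin{proof}
Let $\rho$ be a non-principal character of modulus at most $Y^{40}$. For $u\ge z$ this modulus is at most $(\log u)^{80}$, so the Siegel--Walfisz theorem gives $\sum_{p\le u}\rho(p)\log p\ll u\exp(-c_1\sqrt{\log u})$. By partial summation,
\begin{equation}\label{eq_SW}
P_j(\rho)\ll\exp(-c_2Y^{1/4})\ll R^{-10}.
\end{equation}
Put $\nu_p=Y^{-1}p^{-\sigma}\log p$. Taking $\rho=\chi\xi\psi$, we get
\[
P_j(g\xi\psi)=\sum_{p>z}\eta_p\xi(p)\Big(\frac{\log p}Y\Big)^{j-1}\psi(p)\nu_p+O(R^{-10}).
\]
Apply~\eqref{eq_bessel} to the vectors $\bar\psi$ in the space of functions on the primes $p>z$ with weights $\nu_p$. Their norms are $O(1)$, and their pairwise inner products are $O(R^{-10})$ by~\eqref{eq_SW}. The sum in the lemma is therefore
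\[
\ll R^{-2}+\sum_{p>z}|\eta_p|^2\Big(\frac{\log p}Y\Big)^{2j-2}\nu_p\ll R^{-2}+\beta(Y).\qedhere
\]
\end{proof}

A loss of $\log R$ from the Euler product in Lemma~\ref{lem_deriv} would be fatal in Section~\ref{sec_decay}. We avoid it by the moment argument familiar from the study of $L(1,\chi)$; compare~\cite{GS}.

\begin{lem}[Few Euler products are large]\label{lem_large}
Let $F$ be completely multiplicative with $|F|\le1$. Then $L(\sigma,F\psi)\ll\log\log R$ for all but $O(R^{1/2})$ characters $\psi\in\Psi$.
\end{lem}

\begin{proof}
Put $Q=R^2$ and $y=(\log Q)^{100}$. For $P=2^iy$ with $i\ge0$, let
\[
A_P(\psi)=\sum_{P<p\le2P}F(p)\psi(p)p^{-\sigma}.
\]
The large sieve~\cite[Theorem 7.13]{IK} gives
\[
\sum_{\psi\in\Psi}\Big|\sum_{n\le N}a_n\psi(n)\Big|^2\le(Q^2+N)\sum_{n\le N}|a_n|^2.
\]
Applying it to $A_P^m$ with $m=\lceil2\log Q/\log P\rceil$, we obtain
\begin{equation}\label{eq_mom}
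\sum_{\psi\in\Psi}|A_P(\psi)|^{2m}\le2(2P)^m\,m!\Big(\sum_{P<p\le2P}p^{-2\sigma}\Big)^m\le2(2m)^mP^{-2m/Y}.
\end{equation}

If $P\ge Q^2$ then $m=1$. Minkowski's inequality gives $\sum_\psi|\sum_{P\ge Q^2}A_P(\psi)|^2\ll Y^2\le R^{1/2}$. So the inner sum has modulus at most $1$, with $O(R^{1/2})$ exceptions.

There are $O(\log Q)$ values $P<Q^2$, and for these $m\le1+\log Q/(50\log\log Q)$. By~\eqref{eq_mom}, the number of $\psi$ with $|A_P(\psi)|>1/\log Q$ is at most
\[
2(2m(\log Q)^2)^m\le2(\log Q)^{3m}\ll Q^{3/50}(\log Q)^3.
\]
The total number of exceptions is thus $O(R^{1/2})$. For every other $\psi$ we have $\log|L(\sigma,F\psi)|\le\sum_{p\le y}1/p+O(1)$, as required.
\end{proof}

\section{Preliminaries II: Fourier Coefficients at Rational Points}\label{sec_p2}

\subsection{An upper bound near zero}
The hypothesis on the variance enters through the next lemma.

\begin{lem}\label{lem_upper}
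Let $2\le H\le R$. Let $\mc A\subset(0,1/H]$ be a set of at most $R^4$ points, any two of which differ by at least $1/(qR^4)$. Then
\[
\sum_{\alpha\in\mc A}|c(\alpha)|^2\ll\frac{\mc V(Y)}{H^2}.
\]
\end{lem}

\begin{proof}
Put $\Delta(u)=S_f(u+H/2)-S_f(u)$. By~\eqref{eq_w}, the total variation of $u^{-it}w(u)$ is $O(R^{-12})$. Hence
\begin{align*}
I(\alpha)&:=\int\Delta(u)u^{-it}e(\alpha u)w(u)\,du=\sum_nf(n)\int_{n-H/2}^nu^{-it}w(u)e(\alpha u)\,du\\
&=c(\alpha)\int_{-H/2}^0e(\alpha v)\,dv+O(H^2R^{-12}).
\end{align*}
The last integral has modulus at least $H/\pi$ for $\alpha\in\mc A$. It therefore suffices to prove $\sum_{\alpha}|I(\alpha)|^2\ll\mc V(Y)$.

For distinct $\alpha,\alpha'\in\mc A$, integration by parts gives $\int e((\alpha-\alpha')u)w(u)\,du\ll R^{-8}$. So~\eqref{eq_bessel}, applied in $L^2(w(u)\,du)$, gives
\[
\sum_{\alpha\in\mc A}|I(\alpha)|^2\ll\int|\Delta(u)|^2w(u)\,du.
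\]
The range $u\le H$ contributes $\ll H^2(Y^{-1}\log H)^{k+1}\ll1$. For $x\ge H$ we have $\int_x^{3x/2}|\Delta(u)|^2\,du\le4xV_f(x)$, and $w(u)\asymp w(x)$ on this interval. The range $u>H$ thus contributes
\[
\ll\int\mc V(\log u)w(u)\,du=\frac1{k!}\int_0^\infty\mc V(Yv)v^ke^{-v}\,dv\ll\mc V(Y).\qedhere
\]
\end{proof}

\subsection{An asymptotic formula in mean square}
For a prime $\ell$, let $\mc N_\ell$ be the set of integers $1\le a<\ell$ with $a\equiv1\pmod q$.

\begin{lem}\label{lem_asymp}
For $\ell\in(R,R^2]$ and $a\in\mc N_\ell$, we can write
\[
c\Big(\frac a{q\ell}\Big)=\frac{\eta_\ell\Gamma(Y)+O(Y^{-2/7})}{\ell-1}+E(a,\ell),
\]
where, for some set $\mc B$ of $O(R^{1/2})$ primes,
\[
\sum_{\substack{R<\ell\le R^2\\\ell\notin\mc B}}\ \sum_{a\in\mc N_\ell}|E(a,\ell)|^2\ll\frac{(\log\log R)^2}{Y^2}\,\beta(Y)+R^{-2}.
\]
\end{lem}

\begin{proof}
Let $(v,q)=1$ and let $F$ be completely multiplicative with $|F|\le1$. Sorting $n$ by $d=(n,q)$ and expanding in characters, we find
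\begin{equation}\label{eq_expand}
\sum_nF(n)e\Big(\frac{vn}q\Big)w(n)=\sum_{dr=q}\frac{F(d)}{\phi(r)}\sum_{\xi\bmod r}\tau(\bar\xi)\xi(v)\sum_mF(m)\xi(m)w(dm).
\end{equation}
Take $F=g$. Since $\chi$ is primitive, $\chi\xi$ is principal only when $r=q$ and $\xi=\bar\chi$. That term equals $\bar\chi(v)\Gamma(Y)$. For every other $\xi$, the Cauchy--Schwarz inequality and~\eqref{eq_delta} give
\[
\Re\sum_{p\le e^Y}\frac{g(p)\xi(p)}p\le\sum_{p\le e^Y}\frac{|\eta_p|}p+O(1)\le\frac{\log Y}{\sqrt2}+O(1).
\]
Hence $L(\sigma,g\xi)\ll Y^{5/7}$, and Lemma~\ref{lem_deriv} yields
\begin{equation}\label{eq_cq}
c(v/q)=\bar\chi(v)\Gamma(Y)+O(Y^{-2/7}).
\end{equation}

Now write $a/(q\ell)\equiv a_1/q+a_2/\ell\pmod1$. Then $a_1\ell\equiv1\pmod q$, so $a_1$ does not depend on $a$, and $\bar\chi(a_1)=\chi(\ell)$. Distinct $a\in\mc N_\ell$ give distinct non-zero classes $a_2$ modulo $\ell$. For every integer $n$,
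\begin{equation}\label{eq_ell}
e\Big(\frac{a_2n}\ell\Big)=\frac{\ell1_{\ell\mid n}-1}{\ell-1}+\frac1{\ell-1}\sum_{\substack{\psi\bmod\ell\\\psi\ne\psi_0}}\tau(\bar\psi)\psi(a_2n).
\end{equation}
The first term contributes to $c(a/(q\ell))$ the amount
\[
\frac1{\ell-1}\Big(g(\ell)\sum_mg(m)e(m/q)\,\ell w(\ell m)-c(a_1/q)\Big).
\]
The mean value theorem, applied to $v^ke^{-v}$, gives
\[
\sum_m|\ell w(\ell m)-w(m)|\ll\frac{\log\ell}{Y^2}\sum_mm^{-1-1/(2Y)}\ll\frac{\log\ell}Y.
\]
Together with~\eqref{eq_cq}, this produces the stated main term.

Let $E(a,\ell)$ be the contribution of the second term of~\eqref{eq_ell}. Use orthogonality in $a_2$, the identity $|\tau(\bar\psi)|^2=\ell$, and then~\eqref{eq_expand} with $F=g\psi$. This gives
\[
\sum_{a\in\mc N_\ell}|E(a,\ell)|^2\ll\sum_{dr=q}\ \sum_{\xi\bmod r}\ \sum_{\substack{\psi\bmod\ell\\\psi\ne\psi_0}}\Big|\sum_mg(m)\xi(m)\psi(m)w(dm)\Big|^2.
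\]
Apply Lemma~\ref{lem_large} to each of the $O(1)$ functions $g\xi$, and let $\mc B$ be the set of moduli of the exceptional characters. By Lemma~\ref{lem_deriv}, the sum over $\ell\notin\mc B$ is
\[
\ll\frac{(\log\log R)^2}{Y^2}\Big(R^4Y^{-k}+\sum_\xi\sum_{j\le k}\sum_{\psi\in\Psi}|P_j(g\xi\psi)|^2\Big).
\]
Lemma~\ref{lem_primes} completes the proof.
\end{proof}

\section{Power Decay of the Modifications}\label{sec_decay}

We now compare the two lemmas of the previous section.

\begin{prop}[Small primes against large primes]\label{prop_key}
For $R^{1/8}\le Y\le R^{1/4}$,
\[
b(R)\,|\Gamma(Y)|^2\ll Y^{-5/9}+\frac{\log\log R}{Y}\big(\mc V(Y)\beta(Y)\big)^{1/2}.
\]
\end{prop}

\begin{proof}
Denote the left-hand side by $\vartheta$. We have $\vartheta\ll1$, and we may assume $\vartheta\ge Y^{-5/9}$. Put $H=C\mc V(Y)/\vartheta$ with $C$ a large constant. Then $q<H\le Y^3\le R$ for large $R$. Consider
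\[
\mc A=\Big\{\frac a{q\ell}\colon R<\ell\le R^2,\ \ell\notin\mc B,\ 1\le a\le\frac{q\ell}H,\ a\equiv1\ (\mathrm{mod}\ q)\Big\}.
\]
Each $\ell$ contributes between $\ell/(2H)$ and $2\ell/H$ values of $a$, all in $\mc N_\ell$. The fractions are distinct, and $\mc A$ satisfies the hypotheses of Lemma~\ref{lem_upper}.

By Lemma~\ref{lem_asymp},
\[
\frac{|\eta_\ell\Gamma(Y)|^2}{\ell^2}\ll\Big|c\Big(\frac a{q\ell}\Big)\Big|^2+|E(a,\ell)|^2+\frac{Y^{-4/7}}{\ell^2}.
\]
We sum this over $\mc A$. The primes in $\mc B$ contribute $O(R^{-1/2})$ to $b(R)$, so
\[
\frac\vartheta H\ll\frac{\mc V(Y)}{H^2}+\frac{(\log\log R)^2\beta(Y)}{Y^2}+\frac{Y^{-4/7}}H,
\]
with an implied constant independent of $C$. The first term on the right equals $\vartheta/(CH)$. The last is $o(\vartheta/H)$, since $4/7>5/9$. Both can be absorbed on the left, and inserting the value of $H$ gives the claim.
\end{proof}

\begin{prop}[Power decay]\label{prop_decay}
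Suppose that $f$ pretends to be $\chi(n)n^{it}$ and satisfies~\eqref{eq_gap}. Then there is $\kappa\in(0,1/4)$ such that
\begin{equation}\label{eq_kappa}
\sum_p\frac{|\eta_p|}{p^{1-\kappa}}<\infty.
\end{equation}
\end{prop}

\begin{proof}
Take $A=2$ and $A'=1-\e$ in~\eqref{eq_V}. By Proposition~\ref{prop_key} and Lemma~\ref{lem_gamma}(i),
\begin{equation}\label{eq_eachY}
b(R)^2\ll R^{-1/8}+(\log R)^{1-\e/2}\beta(Y)\qquad(R^{1/8}\le Y\le R^{1/4}).
\end{equation}
Put $\theta(y)=\sum_{p>y}|\eta_p|^2/p$. Substituting $v=Y^{-1}\log p$ in each term of $\beta$, we get
\[
\int_{R^{1/8}}^\infty\beta(Y)\frac{dY}Y\ll\sum_p\frac{|\eta_p|^2}p\min\Big\{1,\frac{\log p}{R^{1/8}}\Big\}\ll R^{-1/16}+\theta\big(\exp(R^{1/16})\big).
\]
The range of $Y$ in~\eqref{eq_eachY} has measure $\frac18\log R$ with respect to $dY/Y$. Averaging over it gives
\begin{equation}\label{eq_rec}
b(R)^2\ll R^{-1/16}+(\log R)^{-\e/2}\,\theta\big(\exp(R^{1/16})\big).
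\end{equation}

We use this twice. First, $\theta\ll1$ gives $b(R)\ll(\log R)^{-\e/4}$, and hence
\[
\theta(y)=\sum_{j\ge0}b(y^{2^j})\ll(\log y)^{-\e/4}.
\]
Inserting this into~\eqref{eq_rec} gives $b(R)\ll R^{-\e/128}$. By the Cauchy--Schwarz inequality,
\[
\sum_{R<p\le R^2}\frac{|\eta_p|}{p^{1-\kappa}}\ll R^{2\kappa}b(R)^{1/2}\ll R^{2\kappa-\e/256}.
\]
So~\eqref{eq_kappa} holds with $\kappa=\e/1000$.
\end{proof}

\section{A Periodic Model for the Partial Sums}\label{sec_per}

In this section we also assume~\eqref{eq_kappa}. Write $g=\chi*h$. Then $h$ is multiplicative, with $h(p^j)=g(p)^{j-1}\eta_p$ for $j\ge1$, so
\begin{equation}\label{eq_h}
\sum_m\frac{|h(m)|}{m^{1-\kappa}}<\infty.
\end{equation}
Define
\[
h^*(M):=h(M)\prod_{p\mid M}\Big(1-\frac{|\chi(p)|}p\Big)^{-1},\qquad
\mathfrak S:=\tau(\chi)\prod_p\frac{1-|\chi(p)|/p}{1-g(p)\bar\chi(p)/p}.
\]
The last product converges absolutely, so $\mathfrak S\ne0$. For $Q\in\mb N$, let
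\[
T_Q(u):=\sum_{M\mid Q}h^*(M)\sum_{\substack{a\ne0\\(a,M)=1}}\frac{\bar\chi(a)}a\,e\Big(-\frac{au}{qM}\Big).
\]
Every non-zero frequency in $(qQ)^{-1}\mb Z$ occurs exactly once. Norms and probabilities below refer to the uniform probability measure on $\mb R/qQ\mb Z$.

\begin{lem}[Periodization]\label{lem_per}
Let $x$ be large and $Q\le x^{\kappa/2}$. There is a function $\Sigma$ on $\mb R/qQ\mb Z$ such that
\[
\|\Sigma-T_Q\|_2\ll1,\qquad\|\Sigma\|_2^2\ll V_f(x),\qquad\|\Sigma\|_\infty\ll\max_{u\le2x}|S_f(u)|.
\]
\end{lem}

\begin{proof}
Fix a smooth $W\ge0$ supported in $[1,2]$ with $\int W=1$. Let $\alpha=a/(qM)$ with $M\mid Q$, $a\ne0$ and $(a,M)=1$. We claim that
\begin{equation}\label{eq_coef}
\frac1x\sum_ng(n)e(n\alpha)W\Big(\frac nx\Big)=\mathfrak S\,\frac{\bar\chi(a)h^*(M)}{qM}+O(x^{-\kappa/2}).
\end{equation}
The left-hand side is
\[
\sum_m\frac{h(m)}x\sum_r\chi(r)e(mr\alpha)W\Big(\frac{mr}x\Big).
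\]
By~\eqref{eq_h}, the terms $m>\sqrt x$ contribute $O(x^{-\kappa/2})$. The function $r\mapsto\chi(r)e(mr\alpha)$ has period $qM$. Its mean $\mu_m$ vanishes unless $m=Mm'$, in which case $\mu_m=\tau(\chi)\bar\chi(am')/q$. The sum over $r$ is $\mu_mx/m+O(Q)$, and these errors contribute $O(x^{-1/2})$ in total for $m\le\sqrt x$. Completing the sum over $m$ with~\eqref{eq_h} leaves
\[
\frac{\tau(\chi)\bar\chi(a)}{qM}\sum_{m'}\frac{h(Mm')\bar\chi(m')}{m'}+O(x^{-\kappa/2}).
\]
The Euler factor of this series at $p$ is
\[
\frac{h(p^j)}{1-g(p)\bar\chi(p)/p}\quad\text{if }p^j\,\|\,M,\ j\ge1,\qquad
\frac{1-|\chi(p)|/p}{1-g(p)\bar\chi(p)/p}\quad\text{if }p\nmid M.
\]
This proves~\eqref{eq_coef}.

Let $s_x$ be the mean of $S_f$ on $[x,2x]$, and put
\[
\Sigma_0(u)=\frac{qQ}x\sum_{v\in u+qQ\mb Z}(S_f(v)-s_x)v^{-it}W\Big(\frac vx\Big).
\]
There are $O(x/(qQ))$ non-zero terms. Hence $\|\Sigma_0\|_\infty\ll\max_{u\le2x}|S_f(u)|$, and $\|\Sigma_0\|_2^2\ll V_f(x)$ by the Cauchy--Schwarz inequality. The coefficient of $e(-\alpha u)$ in $\Sigma_0$ is
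\[
\gamma(\alpha)=\frac1x\int(S_f(v)-s_x)v^{-it}W\Big(\frac vx\Big)e(\alpha v)\,dv.
\]
By partial summation, the left-hand side of~\eqref{eq_coef} equals $-2\pi i\alpha\gamma(\alpha)+O(V_f(x)^{1/2}/x)$. Thus
\[
-\frac{2\pi i}{\mathfrak S}\gamma(\alpha)=\frac{\bar\chi(a)h^*(M)}a+O\Big(\frac{x^{-\kappa/2}}{|\alpha|}\Big).
\]
The sum of $\alpha^{-2}$ over non-zero $\alpha\in(qQ)^{-1}\mb Z$ is $O(Q^2)=O(x^\kappa)$. By Parseval's identity, $\Sigma=-2\pi i\,\mathfrak S^{-1}(\Sigma_0-\gamma(0))$ has the required properties.
\end{proof}

When $|\mc E|=2$, the model has $L^2$ norm of order $\log x$, so the variance alone does not contradict $S_f(x)\ll\log x$. We use a central limit theorem, proved by the method of moments as for Hardy--Littlewood--P\'olya sequences in~\cite{FP} (see also~\cite{phi}). It rests on the following theorem of Evertse~\cite{eve} and of van der Poorten and Schlickewei.

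\begin{lem}[The $S$-unit theorem]\label{lem_unit}
Let $\mc G$ be a finitely generated subgroup of $\mb Q^\times$ and let $m\ge2$. Up to a common factor, the equation $\lambda_1+\dots+\lambda_m=0$ has finitely many solutions in $\mc G$ in which no non-empty proper subsum vanishes.
\end{lem}

\begin{prop}[Growth under power decay]\label{prop_growth}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $|\mc E|\ge r\ge1$, then $V_f(x)\gg_r(\log x)^r$ for all large $x$.
\item If $|\mc E|\ge2$, then $\max_{u\le x}|S_f(u)|/\log x\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix distinct $p_1,\dots,p_r\in\mc E$. Take $Q=(p_1\cdots p_r)^B$ with $B$ the largest integer for which $Q\le x^{\kappa/2}$, so that $B\asymp\log x$. For $M\mid Q$ we have $|h^*(M)|\asymp1$. The terms with $a=1$ give $\|T_Q\|_2^2\gg B^r$, and (i) follows from Lemma~\ref{lem_per}.

For (ii), take $r=2$. For fixed $N\ge1$, let $T_{Q,N}$ be the part of $T_Q$ with $|a|\le N$. Uniformly in $N$,
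\begin{equation}\label{eq_trunc}
\|T_{Q,N}\|_2\asymp B,\qquad\|\Sigma-T_{Q,N}\|_2^2\ll1+B^2/N.
\end{equation}
Take whichever of the real and imaginary parts of $T_{Q,N}$ has the larger $L^2$ norm, and normalize it to a function $\Phi$ with $\|\Phi\|_2=1$. Then $|T_{Q,N}|\ge c_0B|\Phi|$, where $c_0>0$ is independent of $N$ and $B$. We can write
\[
\Phi(u)=\sum_{\lambda\in\Lambda}\rho_\lambda e(\lambda u),\qquad
\rho_{-\lambda}=\bar{\rho_\lambda},\qquad\rho_\lambda\ll\frac1B,\qquad|\Lambda|\ll_NB^2.
\]
Here $\Lambda$ lies in the group generated by $-1$ and the primes dividing $qp_1p_2N!$.

The $m$-th moment of $\Phi$ is the sum of $\rho_{\lambda_1}\cdots\rho_{\lambda_m}$ over solutions of $\lambda_1+\dots+\lambda_m=0$. Each solution splits into minimal vanishing subsums, each with at least two terms. By Lemma~\ref{lem_unit}, there are $O_{m,N}(B^2)$ choices for each subsum. A solution that cannot be split into pairs $(\lambda,-\lambda)$ has at most $(m-1)/2$ subsums, so such solutions contribute $O_{m,N}(1/B)$. For even $m$, only $O_{m,N}(B^{m-2})$ solutions can be paired in more than one way.

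Since $\sum|\rho_\lambda|^2=1$, the $m$-th moment tends to $(m-1)!!$ for even $m$ and to $0$ for odd $m$. So for each fixed $N$, the law of $\Phi$ tends to the standard Gaussian as $x\to\infty$.

Let $K\ge1$. There is then $\pi_K>0$, independent of $N$, such that
\[
\liminf_{x\to\infty}\mb P\big(|T_{Q,N}|>2KB\big)\ge\pi_K.
\]
By~\eqref{eq_trunc} and Chebyshev's inequality, we can fix $N$ so that $\mb P(|\Sigma-T_{Q,N}|>KB)<\pi_K/2$ for large $x$. Hence $\|\Sigma\|_\infty\ge KB$ for all large $x$. As $K$ is arbitrary, Lemma~\ref{lem_per} gives (ii).
\end{proof}

\section{The Extremality Conjecture}\label{sec_final}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
The assumptions of Section~\ref{sec_not} hold with $\delta=0$, so $\chi$ is non-principal by Lemma~\ref{lem_q}. Proposition~\ref{prop_decay} gives~\eqref{eq_kappa}. If $|\mc E|\ge3$, Proposition~\ref{prop_growth}(i) would give $V_f(x)\gg(\log x)^3$, contrary to~\eqref{eq_gap}.
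\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Each of (i) and (ii) implies~\eqref{eq_gap}. So in either case $q>1$ and~\eqref{eq_kappa} holds. If $|\mc E|\ge2$, then Proposition~\ref{prop_growth} shows that both (i) and (ii) fail. Hence $|\mc E|\le1$. Since $\mc E$ contains every prime divisor of $q$, we obtain (iii).

Conversely, assume (iii). Let $\Theta(y)$ be the $q$-periodic function $\sum_{n\le y}\chi(n)$ minus its mean. Integrating by parts twice, we find a constant $C$ such that
\[
\sum_{n\le y}\chi(n)n^{it}=C+y^{it}\Theta(y)+O(1/y)\qquad(y\ge1).
\]
Put $J=\lfloor\log x/\log p\rfloor$. Sorting integers by the power of $p$ dividing them, we obtain, for $u\in[x,2x]$,
\[
S_f(u)=C\sum_{m=0}^Jf(p)^m+u^{it}\sum_{m=0}^Jg(p)^m\,\Theta(u/p^m)+O(1).
\]
This gives (i). Since $\chi$ is primitive, the Fourier series of $\Theta$ involves only frequencies $a/q$ with $p\nmid a$. The functions $\Theta(u/p^m)$ are therefore orthogonal over their common period $qp^J\asymp x$. It follows that $V_f(x)\ll\log x$, which gives (ii). The matching lower bound is Proposition~\ref{prop_growth}(i) with $r=1$.
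\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weak}]
We may assume $A\ge0$, so that~\eqref{eq_V} holds with $\mc V(Y)=Y^A$. Since $A<2$, by Theorem~\ref{thm_main} it suffices to show that $f$ pretends to be $\chi(n)n^{it}$.

Suppose not. Then $\sum_jb(\exp(2^j))=\infty$, so $b(R)\ge1/\log R$ for arbitrarily large $R$. For such $R$, choose $Y$ by Lemma~\ref{lem_gamma}(ii). Proposition~\ref{prop_key} and the bound $\beta(Y)\ll1$ give
\[
\frac{Y^{-2\delta}}{\log R}\ll Y^{-5/9}+Y^{A/2-1}\log\log R.
\]
This is false for large $R$, because $\log R\asymp\log Y$ and $2\delta<\min\{5/9,\,1-A/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_real}]
We have $\mb D(f,\chi;x)^2=2\sum_{p\le x,\,p\in\mc E}1/p+O(1)$. In case (i) this is bounded, and Theorem~\ref{thm_main} applies. In case (ii), partial summation gives~\eqref{eq_delta} with some $\delta<1/4$, and Theorem~\ref{thm_weak} applies with $A=1$.
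\end{proof}

\end{document}
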